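# Free fermions and form factors of the Anderson impurity model

Claude

*Autonomous unpublished manuscript*

## Abstract

The Anderson impurity model was diagonalized by the Bethe Ansatz in 1980. We calculate the matrix elements of the impurity operators $d_\sigma$ and $n_\sigma$ between its Bethe eigenvectors. The ring has finite length, and the couplings and the numbers of electrons of either spin are arbitrary. Up to explicit factors, each matrix element is a free fermionic Cauchy determinant times a single $M\times M$ determinant, where $M$ is the number of down spins. The same holds for the scalar product of two eigenvectors whose boundary conditions differ for one spin. We also prove that the norm of an eigenvector is a Gaudin determinant.

## 0 Introduction

The Anderson model [1] describes one orbital with Coulomb interaction, coupled to a band of free electrons. It was diagonalized by P B Wiegmann [2] and by N Kawakami and A Okiji [3], and their solution gives its thermodynamics [4]. The spectral function and the dynamical susceptibilities are obtained numerically [5], or in the Kondo scaling limit from the form factor bootstrap [6]. They are built from matrix elements of impurity operators between normalized eigenvectors. In the XXZ chain such matrix elements are determinants [7], [8]. To our knowledge, no formula of this kind has been published for the Anderson model, even for the norms. Its Bethe Ansatz is nested, and its scattering depends on the squares of the momenta, so that two momenta share each rapidity.

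We solve this problem with an idea from the thesis of M Wheeler [9]. In chapter 5 of that work a scalar product is determined by a short list of conditions, in the manner of V E Korepin [10] and A G Izergin [11]. In chapter 6, models with a free fermionic origin are shown to keep a Cauchy factorization, because their known zeros exhaust the available degree. We divide the Anderson scalar product by the Cauchy determinant of free fermions, and find conditions on the quotient which involve only the squared momenta. These conditions have a unique solution because $4N_\uparrow N_\downarrow\le(N_\uparrow+N_\downarrow)^2$. The quotient is therefore the same as in a model whose rapidities are the momenta themselves.

The closest earlier result is the determinant of A Hutsalyuk et al. [12] for models with $\mathfrak{gl}(2|1)$ symmetry, which are of the latter type. Section 4 rederives a form of it in our normalization, and the new step is its transfer to the Anderson model. F Göhmann [13] suggested that this superalgebra might control norms and form factors in the Hubbard chain, where the rapidity is also a two-to-one function of the momentum. Our exchange and residue relations are versions of F A Smirnov's form factor axioms [14], which were derived from nested coordinate wave functions in [15]. We also borrow the independent variables $X_j$ of [10], the differentiation in a twist of [16], and the basis of [17].

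In section 1 we construct the eigenvectors. In section 2 we write scalar products as rational kernels and locate their poles. Section 3 contains the uniqueness argument (theorem 1), and section 4 the determinant for the scalar product (theorem 2). From it we obtain the norm in section 5 (theorem 3) and the form factors in section 6 (theorems 4 and 5).

## 1 Anderson model

### 1.1 Space of states and Hamiltonian $H$

An electron has a spin $\sigma\in\{\uparrow,\downarrow\}$. It sits at a point $x\in(0,L)$ or on the impurity $\circ$, which we place before all points $x$. A state of $N$ electrons is an antisymmetric function $\psi(x_1,\dots,x_N)$ with values in $(\mathbb C^2)^{\otimes N}$. We write $\langle\psi^*|\psi\rangle=\frac1{N!}\int\psi^*\psi$, where $\circ$ has weight one. The annihilation operators are $c_\sigma(x)\psi=\psi_{\sigma\bullet}(x,\bullet)$ and $d_\sigma=c_\sigma(\circ)$, and $n_\sigma=d^\dagger_\sigma d_\sigma$.

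For real $\epsilon,U,V$ with $UV\ne0$, the Hamiltonian is

$$H=\sum_\sigma\Big(-i\int c_\sigma^\dagger\partial_xc_\sigma\,dx+V\big(c^\dagger_\sigma(0)d_\sigma+d^\dagger_\sigma c_\sigma(0)\big)+\epsilon n_\sigma\Big)+Un_\uparrow n_\downarrow .$$

This means $H=\sum_jh_j+Un_\uparrow n_\downarrow$, where we define $\phi(0^-)=\phi(0^+)+iV\phi(\circ)$ and

$$(h\phi)(x)=-i\phi'(x),\qquad (h\phi)(\circ)=\epsilon\phi(\circ)+\tfrac V2\big(\phi(0^+)+\phi(0^-)\big).$$

Integration by parts gives

$$\langle\bar\chi|h\phi\rangle-\langle\overline{h\chi}|\phi\rangle=i\bar\chi(0^-)\phi(0^-)-i\bar\chi(L)\phi(L).\tag{1.1}$$

We close the ring by $\phi_\sigma(L)=\kappa_\sigma\phi_\sigma(0^-)$ with $|\kappa_\sigma|=1$, which makes $h$ self-adjoint.

Multiplying $\phi(x)$ by $e^{-i(\epsilon+U/2)x}$ changes the twists, adds a constant to $h$ and replaces $\epsilon$ by $-U/2$. Since the twists are arbitrary, we lose nothing by fixing

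$$\epsilon=-U/2,\qquad \Gamma=V^2/2,\qquad \eta=i\Gamma U .$$

The solution of $h\phi=k\phi$ with $\phi(0^-)=1$ is

$$\phi_k(x)=\theta(k)e^{ikx},\qquad\phi_k(\circ)=\frac V{k+U/2+i\Gamma},\qquad\theta(k)=\frac{k+U/2-i\Gamma}{k+U/2+i\Gamma}.$$

We put $\ell(k)=\phi_k(L)$.

### 1.2 Amplitudes and Bethe functions

Let $\Pi$ exchange two spins, and define

$$Y(x)=\frac{2\eta+x\Pi}{2\eta+x}.$$

Momenta $k_j$ and $p_j$ have the rapidities $s_j=k_j^2$ and $t_j=p_j^2$. An *amplitude* assigns a vector $f(k_\pi)\in(\mathbb C^2)^{\otimes N}$ to each ordering of $k_1,\dots,k_N$, subject to

$$f(\dots,k_j,k_i,\dots)=Y(s_i-s_j)f(\dots,k_i,k_j,\dots),$$

with $Y$ acting on the two neighbouring places. By the Yang-Baxter equation and $Y(x)Y(-x)=1$, we have $f(k_\pi)=Y_\pi(s)f(k)$ for well defined matrices $Y_\pi$, and $f(k)$ is arbitrary.

For functions $u_1,\dots,u_N$ of one momentum we define the *word*

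$$u_1u_2\cdots u_N=\sum_{\pi\in S_N}\operatorname{sgn}(\pi)f(k_\pi)\prod_ju_j(k_{\pi j}).$$

Spin subscripts on the letters select components. We abbreviate $\mathsf a=\phi(0^-)=1$, $\mathsf b=\phi(0^+)$ and $\mathsf d=\phi(\circ)$. The symbol $\mathsf D$ fills two places and has weight $\big(1+\frac U{k_1+k_2}\big)\mathsf d(k_1)\mathsf d(k_2)$.

For increasing positions, the *Bethe function* $\psi$ equals

$$\phi(x_1)\cdots\phi(x_N),\qquad\mathsf d\,\phi(x_2)\cdots\phi(x_N)\qquad\text{or}\qquad\mathsf D\,\phi(x_3)\cdots\phi(x_N),$$

according to the occupation of the impurity. It is extended by antisymmetry. This is the wave function of [2], [3]. We need the following properties of it before any boundary condition is imposed.

**Lemma 1.** For every amplitude:

1. $H\psi=E\psi$ as a differential equation, with $E=\sum_jk_j$.
2. For increasing $x_2,\dots,x_N$, the value $\psi(0^-,x_2,\dots,x_N)$ is the word for these positions preceded by $\mathsf a$.

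*Proof.* Let two neighbouring places carry $k_1,k_2$ in either order, with amplitudes $f,f'$. Put $A=f-f'$, $B=f+f'$ and $\mathcal E=k_1+k_2$. Omitting the factor $\mathsf d(k_1)\mathsf d(k_2)$, we have $\mathsf D=(1+U/\mathcal E)A$ and

$$2V\mathsf{ad}=(\mathcal E+U+2i\Gamma)A+(k_1-k_2)B,\qquad2V\mathsf{db}=(\mathcal E+U-2i\Gamma)A-(k_1-k_2)B.$$

On symmetric spins $A=0$. On antisymmetric spins $(k_1-k_2)B=2\eta A/\mathcal E$, so that $2V\mathsf{ad}=(\mathcal E+2i\Gamma)\mathsf D$ and $2V\mathsf{db}=(\mathcal E-2i\Gamma)\mathsf D$. Thus $\mathsf D$ is antisymmetric and regular at $\mathcal E=0$, and

$$\mathsf{ad}+\Pi\,\mathsf{db}=iV\mathsf D,\qquad\tfrac V2(1-\Pi)(\mathsf{ad}-\Pi\,\mathsf{db})=\mathcal E\mathsf D.\tag{1.2}$$

If $x_2,\dots,x_N$ avoid the impurity, property 2 reads $\mathsf b+iV\mathsf d=\mathsf a$. If they occupy it once, it is the first equation of (1.2). If they occupy it twice, it reads $\mathsf a_\sigma\mathsf D_{\sigma\sigma'}=\mathsf D_{\sigma\sigma'}\mathsf b_\sigma$ for $\sigma'\neq\sigma$. Since $\mathsf a_\sigma\mathsf a_\sigma=\mathsf b_\sigma\mathsf b_\sigma=0$, equation (1.2) shows that both sides equal $\mathsf a_\sigma\mathsf d_{\sigma'}\mathsf b_\sigma/(iV)$.

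Property 1 follows from $h\phi_k=k\phi_k$ when the impurity is at most singly occupied, and from the second equation of (1.2) otherwise. The jumps of $\psi$ at $x_i=x_j$ contribute nothing, because $\sum_j\partial_j$ is tangent to them. $\square$

A *dual amplitude* is a family of row vectors $g(p_\rho)=g(p)Y_\rho(t)^{-1}$. It defines a dual Bethe function $\psi^*$ by the same formulae with $i$ replaced by $-i$. Thus $\psi^*$ is the complex conjugate of a Bethe function with momenta $\bar p$. We put $E'=\sum_jp_j$.

### 1.3 Bethe Ansatz for the eigenvectors

Let $\lambda_1,\dots,\lambda_M$ be spin rapidities. Define

$$Q(x)=\prod_\alpha(x-\lambda_\alpha),\quad Q^\pm(x)=Q(x\pm\eta),\quad\mathsf s(x)=\prod_j(x-s_j),\quad e(x)=\frac1{x+\eta}-\frac1{x-\eta}.$$

A function of one variable applied to a set means the product over the set. Likewise, for sets $u,w$ the symbol $(u-w)$ is the product of all differences.

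The vector $\varphi(s)$ has $M$ down spins. Its component with down spins at $j_1<\dots<j_M$ is

$$\sum_{\pi\in S_M}\prod_{\alpha<\beta}\frac{\lambda_{\pi\alpha}-\lambda_{\pi\beta}-2\eta}{\lambda_{\pi\alpha}-\lambda_{\pi\beta}}\prod_\alpha\Big(\frac{2\eta}{\lambda_{\pi\alpha}-s_{j_\alpha}+\eta}\prod_{j<j_\alpha}\frac{\lambda_{\pi\alpha}-s_j-\eta}{\lambda_{\pi\alpha}-s_j+\eta}\Big).\tag{1.3}$$

This is the Bethe vector of the inhomogeneous XXX chain, and it is an amplitude for all $\lambda$ [18, chapter 3]. If the down spins occupy a single block $v$ of rapidities, Izergin's formula [11] gives

$$\varphi_{\uparrow\downarrow\uparrow}(u,v,u')=\frac{Q^+(u)}{Q^-(u)}Z(v),\qquad Z(v)=\frac{\det\big(e(v_\alpha-\lambda_\beta)\big)}{\det\big(1/(v_\alpha-\lambda_\beta+\eta)\big)}.\tag{1.4}$$

Here each arrow refers to a whole block. With $\xi=\kappa_\downarrow/\kappa_\uparrow$, the Bethe equations are

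$$\ell(k_j)=\kappa_\uparrow\frac{Q^+(s_j)}{Q^-(s_j)},\tag{1.5}$$

$$\mathsf s(\lambda_\alpha-\eta)Q(\lambda_\alpha+2\eta)+\xi\,\mathsf s(\lambda_\alpha+\eta)Q(\lambda_\alpha-2\eta)=0.\tag{1.6}$$

Equation (1.6) implies, term by term in (1.3), that

$$\frac{Q^+(s_1)}{Q^-(s_1)}\varphi_{\bullet\sigma}(s_2,\dots,s_N,s_1)=\xi^{\delta_{\sigma\downarrow}}\varphi_{\sigma\bullet}(s_1,\dots,s_N).\tag{1.7}$$

Together with (1.5) and lemma 1, this is the boundary condition. By (1.1) the Bethe function then lies in the domain of the self-adjoint operator $H$. We denote it by $|k,\lambda\rangle$.

The dual eigenvector $\langle p,\mu|$ has twists $\kappa'_\sigma$ and amplitude $\varphi^*(t)$, obtained from (1.3) by $\lambda\to\mu$ and $\eta\to-\eta$. We write $R,\mathsf t,\xi'$ for its versions of $Q,\mathsf s,\xi$. Equations (1.4) and (1.7) hold for $\varphi^*$ with $\eta\to-\eta$ and $\xi\to1/\xi'$.

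As is customary, we assume $2M\le N$ and

$$\lambda_\alpha-\lambda_\beta\notin\{0,\pm2\eta\}\quad(\alpha\ne\beta),\qquad\lambda_\alpha-s_j\ne\pm\eta,\tag{1.8}$$

and likewise for the dual vector. The ket will always have $M\ge1$, since electrons of a single spin are free.

### 1.4 Solutions of the spin equations

Let $\mathcal Z$ be the set of $(k,\lambda,\xi)$, with $\xi\in\mathbb C^*$, which satisfy (1.6) and (1.8). Call a point *regular* if the Jacobian of (1.6) in $\lambda$ is non-zero and, when $M\geq1$, all the numbers

$$\gamma_j=\xi\frac\partial{\partial\xi}\log\frac{Q^+(s_j)}{Q^-(s_j)}$$

are non-zero. Near such a point, $k$ and $\xi$ are free coordinates.

**Lemma 2.** The regular points are dense in $\mathcal Z$.

*Proof.* For fixed $\lambda,\xi$, the equations (1.6) are linear in the monic polynomial $\mathsf s$. They are independent, because they involve its values at $2M\le N$ distinct points. Hence the triples $(\mathsf s,\lambda,\xi)$ form an irreducible variety. Regularity is a Zariski open condition on it, so one regular point is enough.

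Take all $s_j=0$, $\xi=\varepsilon^N$ and $\lambda_\alpha=\eta+2\eta\varepsilon x_\alpha$. At $\varepsilon=0$ the equations reduce to $x_\alpha^N=(-1)^{M-1}$. Distinct roots $x_\alpha$ continue to a non-degenerate solution for small $\varepsilon$. The product of the equations (1.6) is $Q^+(s)/Q^-(s)=\xi^M$, so by symmetry $\gamma_j=M/N$. $\square$

An identity between continuous functions on $\mathcal Z$ therefore needs checking only at regular points with generic $k$ and $\xi$.

## 2 Scalar products as kernels

In sections 2 and 3 we allow $s_j=k_j^m$ and $t_j=p_j^m$ with $m\in\{1,2\}$. The Anderson model has $m=2$.

### 2.1 Word functions

A *word function* $F$ is a sequence of functions $F_n$ of $n$ ordered pairs $(k_j,p_j)$. Its values are scalars or diagonal matrices on $(\mathbb C^2)^{\otimes n}$. Products are taken by cutting the list of pairs, $(F\cdot G)_n=\sum_jF_j\otimes G_{n-j}$. The *kernel* of $F$ is

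$$[F]_n=\sum_{\pi,\rho\in S_n}\operatorname{sgn}(\pi\rho)\,Y_\rho(t)^{-1}F_n(k_\pi,p_\rho)\,Y_\pi(s).$$

Collecting the permutations by the sets $A,B$ of indices which precede the cut, we find

$$[F\cdot G]_n=\sum_{|A|=|B|}\pm Y_B(t)^{-1}\big([F](k_A,p_B)\otimes[G](k_{A^c},p_{B^c})\big)Y_A(s),\tag{2.1}$$

where $Y_A$ belongs to the shuffle which brings $A$ to the front.

Put $y_j=k_j-p_j$ and $|y|=\sum_jy_j$. We need the word functions

$$K_n=\prod_{j=1}^n\frac i{y_j+\dots+y_n},\qquad\bar K_n=\prod_{j=1}^n\frac{-i}{y_1+\dots+y_j},\qquad I_n=\delta_{n,1}.$$

Their only poles in a single $y_j$ are

$$\operatorname{Res}_{y_n=0}K_n=iK_{n-1},\qquad\operatorname{Res}_{y_1=0}\bar K_n=-i\bar K_{n-1}.\tag{2.2}$$

If $r(k,p)$ is a function of $k$ divided by a function of $p$, let $(rF)_n=F_n\prod_jr(k_j,p_j)$. If $\zeta=\operatorname{diag}(\zeta_\uparrow,\zeta_\downarrow)$, let $(\zeta F)_n=\zeta^{\otimes n}F_n$. Since $|y|K=iI\cdot K$ and $|y|\bar K=-i\bar K\cdot I$, the product $F=K\cdot r\bar K$ satisfies

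$$|y|F=i\,I\cdot F-i\,F\cdot rI.\tag{2.3}$$

For $r=1$ this gives $K\cdot\bar K=1$ by induction.

### 2.2 Calculation of $\langle\psi^*|\psi\rangle$

**Lemma 3.** Let $m=2$ and $r=\ell(k)/\ell(p)$. For arbitrary amplitudes,

$$\langle\psi^*|\psi\rangle=g\,[K\cdot r\bar K]_N\,f.$$

*Proof.* By (1.1) and property 1 of lemma 1,

$$(E-E')\langle\psi^*|\psi\rangle=i\langle\psi^*(0^-,\bullet)|\psi(0^-,\bullet)\rangle-i\langle\psi^*(\bullet,L)|\psi(\bullet,L)\rangle,$$

where the spin of the distinguished electron is summed. By property 2, each boundary value is a sum of Bethe functions of $N-1$ electrons. They arise by deleting the first letter with weight $1$, or the last letter with weight $\ell$. Hence the scalar product satisfies the kernel of the recursion (2.3), and the claim follows by induction. $\square$

### 2.3 Leading entries and the free fermion point

Every kernel conserves the number of down spins and is *covariant*, meaning that

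$$[F](k_\pi,p_\rho)=\operatorname{sgn}(\pi\rho)\,Y_\rho(t)[F](k,p)Y_\pi(s)^{-1}.$$

Since $Y(0)=1$, it vanishes when $k_i=k_j$ or $p_i=p_j$.

For $a+b=n$, let $[F]_{ab}$ be the diagonal entry at the vector $\uparrow^a\downarrow^b$. We call it a *leading entry*. The leading entries determine a covariant matrix, because the vectors $Y_\pi^{-1}\uparrow^a\downarrow^b$ span their weight space. Indeed they do so at $\eta=0$, and hence generically. The same holds for row vectors.

Permutations within the two blocks fix $\uparrow^a\downarrow^b$. The denominators which the matrices $Y$ contribute to $[F]_{ab}$ therefore divide

$$\mathcal D_{ab}=\prod_{i\le a<j}(s_i-s_j+2\eta)(t_j-t_i+2\eta).$$

Give $k,p$ degree $1$ and $\eta$ degree $m$. Then $Y$ has degree $0$ and $\mathcal D_{ab}$ has degree $2mab$.

At the free fermion point $\eta=0$ we have $Y=\Pi$. The sum of $K_n$ over all orderings of its pairs is $\prod_ji/y_j$, and that of $\bar K_n$ is $\prod_j(-i/y_j)$. It follows that at $\eta=0$

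$$[K]_n=\sum_\pi\operatorname{sgn}(\pi)\prod_j\frac i{k_{\pi j}-p_j}\,Y_\pi,\qquad[\zeta\bar K\cdot K]_n=(1-\zeta)^{\otimes n}[K]_n.\tag{2.4}$$

When all spins are equal, $[K]_n$ is for every $\eta$ the Cauchy determinant

$$C_n(k,p)=\det\Big(\frac i{k_j-p_l}\Big)=\frac{i^n\Delta(k)\bar\Delta(p)}{(k-p)}.$$

Here $\Delta(k)=\prod_{j<l}(k_j-k_l)$ and $\bar\Delta(k)=\prod_{j<l}(k_l-k_j)$.

### 2.4 Poles of $[K]$ and $[\bar K]$

**Lemma 4.** Apart from the poles of the matrices $Y$, the kernels $[K]_n$ and $[\bar K]_n$ have only simple poles at $k_i=p_j$.

*Proof.* We use induction, the case $n=1$ being clear. We have $|y|[K]_n=i[I\cdot K]_n$, and by (2.1) the right hand side has only the permitted poles. We must show that it vanishes on the hyperplane $|y|=0$ when $n\ge2$.

**Step 1.** By (2.2), the residue of $[I\cdot K]_n$ at $k_n=p_n$ is $i[I\cdot K]_{n-1}\otimes1$. For $n\ge3$ this vanishes on the hyperplane, by induction. For $n=2$ the poles $i/y_1$ and $i/y_2$ merge on the hyperplane and cancel. By covariance, the restriction to the hyperplane has no pole at any $k_i=p_j$.

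**Step 2.** On the hyperplane we thus have

$$[I\cdot K]_{ab}=\Delta(k)\Delta(p)\,\mathcal A/\mathcal D_{ab}$$

with $\mathcal A$ a polynomial in $k,p,\eta$. The left hand side is homogeneous of degree $1-n$, so $\mathcal A$ is homogeneous of degree $1-n^2+2mab$. This is less than $m$, so $\mathcal A$ does not involve $\eta$. At $\eta=0$, equation (2.4) shows that $[K]_n$ has no pole on the hyperplane. Hence $\mathcal A=0$.

The statement for $\bar K$ now follows from $K\cdot\bar K=1$ and (2.1). $\square$

## 3 Removal of the Cauchy factor

### 3.1 Definition of $S$

Take two points $(k,\lambda,\xi)$ and $(p,\mu,\xi')$ of $\mathcal Z$, and numbers $\zeta_\sigma$ with $\zeta_\downarrow/\zeta_\uparrow=\xi/\xi'$. Define

$$S=\varphi^*[K\cdot r\bar K]_N\,\varphi,\qquad r(k_i,p_j)=\zeta_\uparrow\frac{Q^+(s_i)R^-(t_j)}{Q^-(s_i)R^+(t_j)}.\tag{3.1}$$

If (1.5) holds for both vectors and $\zeta_\sigma=\kappa_\sigma/\kappa'_\sigma$, lemma 3 gives $S=\langle p,\mu|k,\lambda\rangle$. We do not impose (1.5) until it is needed.

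The poles of $Y$ are absent from (1.3). By lemma 4 and (2.1), $S$ is therefore continuous wherever $k_i\ne p_j$ for all $i,j$.

Equation (1.7) and its dual move the last pair of a list to the front, turning its factor $r$ into $\zeta$. Hence for all word functions

$$\varphi^*[F\cdot rG]\varphi=\varphi^*[\zeta G\cdot F]\varphi.\tag{3.2}$$

In particular,

$$S=C_N(k,p)\,\varphi^*W_N^{(2)}\varphi,\qquad W_n^{(m)}=\frac{[\zeta\bar K\cdot K]_n}{C_n(k,p)}.\tag{3.3}$$

### 3.2 Conditions on $W_n^{(m)}$

**Lemma 5.** Let $\zeta_\uparrow=1$ or $\zeta_\downarrow=1$. Then $W_0=1$, and for $n\geq1$:

1. $W_n$ is covariant without the sign, and $\mathcal D_{ab}W_{ab}$ is a polynomial.
2. $W_n$ is homogeneous of degree zero.
3. If $\pi_0$ moves the last place to the front, then
$$W_n\big|_{k_n=p_n}=W_{n-1}\otimes1-Y_{\pi_0}(t)^{-1}(\zeta\otimes W_{n-1})Y_{\pi_0}(s).$$
4. $W_{ab}=0$ at $\eta=0$ whenever $a,b\ge1$.

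*Proof.* By lemma 4 and (2.1), the poles of the numerator of $W_n$, other than those of $Y$, are cancelled by $C_n$. The numerator also shares the zeros of $C_n$. This gives property 1. Both the numerator and $C_n$ have degree $-n$, which gives property 2.

A pole at $k_n=p_n$ arises only when the pair $(k_n,p_n)$ is last in $K$ or first in $\bar K$. Property 3 then follows from (2.2) and $\operatorname{Res}C_n=iC_{n-1}$. Property 4 is (2.4). $\square$

### 3.3 Uniqueness

**Theorem 1.** If $\zeta_\uparrow=1$ or $\zeta_\downarrow=1$, then

$$W^{(2)}_n(k_1,\dots,k_n;p_1,\dots,p_n)=W_n^{(1)}(k_1^2,\dots,k_n^2;p_1^2,\dots,p_n^2).$$

*Proof.* Both sides satisfy the conditions of lemma 5 with $m=2$. Assume that they agree for $n-1$. By properties 1 and 3, their difference vanishes at every $k_i=p_j$. Its leading entries therefore have the form $(k-p)\,\mathcal A/\mathcal D_{ab}$ with $\mathcal A$ a polynomial. By property 2, $\mathcal A$ is homogeneous of degree

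$$4ab-n^2=-(a-b)^2.$$

If $a\ne b$ it is zero. If $a=b$ it is a constant, which is zero by property 4. $\square$

**Remark.** The hypothesis on $\zeta$ is necessary. At $\eta=0$,

$$W_{11}=(1-\zeta_\uparrow)(1-\zeta_\downarrow)\frac{(k_1-p_2)(p_1-k_2)}{(k_1-k_2)(p_1-p_2)},$$

and this is a function of the squares only if it vanishes.

## 4 Determinant expression for the scalar product

By theorem 1 it remains to work with $m=1$, in the variables $s,t$.

### 4.1 Factorized expressions for $[K]$ and $[\bar K]$

For sets $v,w$, let $\Lambda(v,w)$ be the product of $(x-x'+2\eta)/(x-x')$ over $x\in v$ and $x'\in w$. Put

$$c_\pi=\operatorname{sgn}(\pi)\prod_j\frac i{s_j-t_{\pi j}}.$$

**Lemma 6.** For $m=1$, summing over $\pi\in S_n$ and partitions $A\sqcup B=\{1,\dots,n\}$,

$$g[K]f=\sum c_\pi\,f_{\uparrow\downarrow}(s_A,s_B)\,g_{\downarrow\uparrow}(t_{\pi B},t_{\pi A})\,\Lambda(s_B,t_{\pi A}),$$

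$$g[\bar K]f=(-)^n\sum c_\pi\,f_{\downarrow\uparrow}(s_B,s_A)\,g_{\uparrow\downarrow}(t_{\pi A},t_{\pi B})\,\Lambda(t_{\pi A},s_B).$$

*Proof.* Write $s=(v,u)$ and $t=(z,w)$, with $|u|=|w|=a$ and $|v|=|z|=b$. By the spanning property of subsection 2.3, we may take $f(v,u)=\downarrow^b\uparrow^a$ and $g(w,z)=\uparrow^a\downarrow^b$. A member of $u$ then has spin up whenever it stands last, and a member of $z$ has spin down whenever it stands last.

It follows that only $s_B=v$ and $t_{\pi B}=z$ contribute to the first sum. The two components are $1/\Lambda(v,u)$ and $1/\Lambda(z,w)$, since every $Y$ must act by its term in $\Pi$. The sum is therefore

$$C_a(u,w)\,C_b(v,z)\,\frac{\Lambda(v,w)}{\Lambda(v,u)\Lambda(z,w)}.\tag{4.1}$$

Now regard $g[K]f$ as a function of $u_1$. It vanishes at infinity, and at the $a+b-1$ other members of $s$. Its residues at the members of $z$ vanish, by (2.2) and the observation on the last spin. By lemma 4 it has at most $a+b$ poles, all simple, at $w$ and $v+2\eta$. Hence its ratio to (4.1) is independent of $u_1$, and so of all $u_j$.

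Take residues at $u_j=w_j$ for all $j$. Both functions give $i^aC_b(v,z)/\Lambda(z,w)$, so the ratio is one. The second formula follows from the same argument with the order of the places reversed. $\square$

### 4.2 Evaluation of $S$

Define

$$P=Q^-R^+-\zeta_\uparrow Q^+R^-,\qquad\chi_\beta(x)=R^+(x)R^-(x)\,e(x-\mu_\beta),$$

$$\omega_\alpha(x)=\frac1{x-\lambda_\alpha+\eta}-\frac{\zeta_\downarrow}{x-\lambda_\alpha-\eta},\qquad\Phi=\frac{P(t)\,Q(\lambda+2\eta)}{Q^-(s)R^+(t)\,\Delta(\lambda)\bar\Delta(\mu)}.$$

For a polynomial $\chi$, let $\Omega[\chi]$ be the column with the $M$ entries

$$\Omega_\alpha[\chi]=\sum_{x\in t\,\cup\{\lambda_\alpha\pm\eta\}}\operatorname{Res}_x\frac{\mathsf s\,\chi\,\omega_\alpha}{\mathsf t\,P}.\tag{4.2}$$

Call the two solutions *separated* if the $t_j$ are distinct and, for all indices,

$$k_i\ne p_j,\qquad\lambda_\alpha\ne\mu_\beta,\qquad\lambda_\alpha\ne t_j\pm\eta,\qquad P(t_j)\ne0.$$

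This ensures that $C_N$ is finite and that the poles in (4.2) are simple. Separated pairs are dense, as one sees by translating all $s_j$ and $\lambda_\alpha$ by a common amount.

**Theorem 2.** Let the solutions be separated, and let $\zeta_\uparrow=1$ or $\zeta_\downarrow=1$. Then

$$S=C_N(k,p)\,\Phi\,\det\big(\Omega[\chi_1],\dots,\Omega[\chi_M]\big).\tag{4.3}$$

In particular this is the value of $\langle p,\mu|k,\lambda\rangle$, with $\zeta_\sigma=\kappa_\sigma/\kappa'_\sigma$, when the twists agree for at least one spin.

*Proof.* By lemma 2 we may take $s,t$ generic. By (3.3) and theorem 1, we must show that $\mathcal F=\varphi^*W_N^{(1)}(s,t)\varphi$ equals $\Phi\det\Omega$.

**Step 1.** We write $\mathcal F$ as a sum over subsets of $s$. Apply lemma 6 to both factors of $\zeta\bar K\cdot K$, with partitions $A_1\sqcup B_1$ and $A_2\sqcup B_2$. Put $v_l=s_{B_l}$ and $v=v_1\cup v_2$. Let $z\subset t$ be matched with $v$ by $\pi$, and let $u,w$ be the complements of $v,z$.

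The ket enters with spins $\downarrow\uparrow\uparrow\downarrow$ and the bra with spins $\uparrow\downarrow\downarrow\uparrow$. By (1.4) and (1.7), these components are

$$\xi^{|v_2|}\frac{Q^-(v_2)}{Q^+(v_2)}Z(v)\qquad\text{and}\qquad\frac{R^-(t_{\pi A_1})}{R^+(t_{\pi A_1})}Z^*(z).$$

Each $x\in w$ may be assigned to $A_2$ or $A_1$, and the two choices sum to

$$\Lambda(v_2,x)-\zeta_\uparrow\frac{R^-(x)}{R^+(x)}\Lambda(x,v_1)=\frac{P_\nu(x)}{R^+(x)\,(x-v)}.$$

Here $P_\nu$ is $P$ with $\lambda$ replaced by $\nu=(v_1-\eta)\cup(v_2+\eta)$. By Cauchy's formula, the sum of $c_\pi/C_N(s,t)$ at fixed $v,z$ is $(v-w)(u-z)/\big((v-u)(w-z)\big)$. We obtain

$$\mathcal F=\sum_{v_1,v_2}(-\zeta_\downarrow)^{|v_1|}\xi^{|v_2|}\,\frac{Q^+(v_1)Q^-(v_2)}{\Delta(v)\bar\Delta(\lambda)}\det\big(e(v_\alpha-\lambda_\beta)\big)\,T(v_1,v_2),\tag{4.4}$$

$$T(v_1,v_2)=\sum_zZ^*(z)\frac{(z-u)}{(v-u)(w-z)}\frac{P_\nu(w)}{R^+(w)}.$$

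The function $T$ does not depend on $\lambda$. We insert (1.4) for $Z^*$, and use

$$(z-u)=\frac{\mathsf s(z)}{(z-v)},\qquad(v-u)=\frac{\mathsf s'(v)}{\Delta(v)\bar\Delta(v)},\qquad(z-w)=\frac{\mathsf t'(z)}{\Delta(z)\bar\Delta(z)}.$$

The Cauchy-Binet identity then gives

$$T=(-)^{MN}\frac{P_\nu(t)\,\bar\Delta(v)}{R^+(t)\,\bar\Delta(\mu)\,\mathsf s'(v)}\det\Big(\sum_j\frac{\mathsf s(t_j)\chi_\beta(t_j)}{\mathsf t'(t_j)P_\nu(t_j)(t_j-v_\alpha)}\Big).\tag{4.5}$$

**Step 2.** Keep the bra on $\mathcal Z$, and regard (4.4) as a function of unrestricted $\lambda$. It has the following properties.

1. It is symmetric in $\lambda$.
2. As a function of $\lambda_1$ it vanishes at infinity, and its only poles are simple ones at $s_j\pm\eta$.
3. Its residue at $\lambda_1=s_j\pm\eta$ vanishes at $\lambda_2=s_j\mp\eta$.

The last property comes from the factor $Q^\mp(s_j)$ in (4.4).

Such a function is determined by its $M$-fold residues at the points $\lambda_\alpha=s_{j_\alpha}\pm\eta$ with distinct $j_\alpha$. Indeed it is determined by its residues in $\lambda_1$. After multiplication by

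$$\prod_{\beta\ge2}\frac{\lambda_\beta-s_j\mp\eta}{\lambda_\beta-s_j\pm\eta},$$

the residue at $s_j\pm\eta$ has the same three properties with $\lambda_1$ and $s_j$ omitted. The assertion follows by induction.

**Step 3.** Let $\tilde\Omega_{\alpha\beta}$ be given by (4.2), with $\chi=\chi_\beta$ and with $\omega_\alpha$ replaced by

$$\tilde\omega_\alpha(x)=\frac{\xi\,Q(\lambda_\alpha-2\eta)}{\mathsf s(\lambda_\alpha-\eta)(x-\lambda_\alpha+\eta)}+\frac{\zeta_\downarrow Q(\lambda_\alpha+2\eta)}{\mathsf s(\lambda_\alpha+\eta)(x-\lambda_\alpha-\eta)}.$$

We claim that, for unrestricted $\lambda$, the function (4.4) equals

$$(-)^{M(N+1)}\frac{P(t)\det\tilde\Omega}{R^+(t)\,\Delta(\lambda)\bar\Delta(\mu)}.\tag{4.6}$$

Property 1 is clear. For property 2, note that the residues at $\lambda_\alpha\pm\eta$ contribute to $\tilde\Omega_{\alpha\beta}$ the term

$$\frac{\xi R(\lambda_\alpha-2\eta)}{\mathsf t(\lambda_\alpha-\eta)}\Big(e(\lambda_\alpha-\mu_\beta-\eta)+G(\lambda_\alpha)\,e(\lambda_\alpha-\mu_\beta+\eta)\Big),\tag{4.7}$$

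where

$$G(x)=-\frac{R(x+2\eta)\,\mathsf t(x-\eta)}{\xi'R(x-2\eta)\,\mathsf t(x+\eta)}.$$

The unwanted poles of (4.6) are absent for the following reasons.

- At $\lambda_\alpha=\mu_\beta$, equation (1.6) for the bra gives $G(\mu_\beta)=1$.
- At $\lambda_\alpha=t_j\pm\eta$, the two colliding poles are both included in (4.2).
- At $\lambda_\alpha=\lambda_\beta$, two rows coincide.
- The coefficient of $1/P(t_j)$ in $\tilde\Omega$ has rank at most one, so this pole is cancelled by $P(t)$.

As $\lambda_1\to\infty$, the first row is $O(\lambda_1^{M-N-2})$ and the others are bounded. The prefactor is $O(\lambda_1^{N-M+1})$. This proves property 2.

The residue of row $\alpha$ at $\lambda_\alpha=s_j\pm\eta$ is the row of (4.5) with $v_\alpha=s_j$ and with $P$ in place of $P_\nu$. It is multiplied by $\xi Q^-(s_j)/\mathsf s'(s_j)$ for the upper sign, and by $\zeta_\downarrow Q^+(s_j)/\mathsf s'(s_j)$ for the lower. After the residue in $\lambda_1$ is taken, the polar part of row 2 at $s_j\mp\eta$ is thus proportional to row 1 and drops out. The factor $Q^\mp(s_j)$ then gives property 3.

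The same description shows that the $M$-fold residue of (4.6) at $\lambda=\nu$ is

$$(-)^M\zeta_\downarrow^{|v_1|}\xi^{|v_2|}\,\frac{Q^+(v_1)Q^-(v_2)}{\Delta(v)\bar\Delta(\nu)}\,T(v_1,v_2).$$

This is also the residue of (4.4), so step 2 proves the claim.

**Step 4.** When (1.6) holds, we have

$$\tilde\omega_\alpha=-\frac{Q(\lambda_\alpha+2\eta)}{\mathsf s(\lambda_\alpha+\eta)}\,\omega_\alpha.$$

Since $\mathsf s(\lambda+\eta)=(-)^{MN}Q^-(s)$, the expression (4.6) becomes $\Phi\det\Omega$. $\square$

**Example.** For $M=1$ and $\zeta_\uparrow=1$, the polynomial $P$ is the constant $2\eta(\mu-\lambda)$. The scalar product then factorizes completely:

$$S=-4\eta^2(1-\zeta_\downarrow)\frac{\big(2\eta(\mu-\lambda)\big)^{N-1}}{Q^-(s)R^+(t)}\,C_N(k,p).$$

## 5 Norm of the eigenvectors

Define

$$\mathcal K_n(x)=\frac{2n\Gamma U}{x^2+n^2\Gamma^2U^2},\qquad\mathcal B_{j\alpha}=\mathcal K_1(s_j-\lambda_\alpha),\qquad D_j=X_j+2k_j\sum_\alpha\mathcal B_{j\alpha},$$

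$$\mathcal C_{\alpha\beta}=\delta_{\alpha\beta}\Big(\sum_j\mathcal B_{j\alpha}-\sum_\gamma\mathcal K_2(\lambda_\alpha-\lambda_\gamma)\Big)+\mathcal K_2(\lambda_\alpha-\lambda_\beta).$$

**Theorem 3.** Let $(k,\lambda)$ solve the Bethe equations with distinct $k_j$, and put

$$X_j=L+\frac{2\Gamma}{(k_j+U/2)^2+\Gamma^2}.$$

Then

$$\langle k,\lambda|k,\lambda\rangle=(2\Gamma U)^M\prod_{\alpha<\beta}\Big(1+\frac{4\Gamma^2U^2}{(\lambda_\alpha-\lambda_\beta)^2}\Big)\det\begin{pmatrix}\operatorname{diag}(D_j)&-\mathcal B\\-\mathcal B^{\mathsf T}\operatorname{diag}(2k_j)&\mathcal C\end{pmatrix}.\tag{5.1}$$

The matrix is the Jacobian of the logarithmic Bethe equations. If both sets of roots are closed under conjugation, the left hand side is the squared norm, times $-1$ for each conjugate pair of momenta.

*Proof.* **Step 1.** Fix $(p,\mu,\xi')\in\mathcal Z$ with distinct $p_j$, and let the $X_j$ be free variables. For $(k,\lambda)$ near $(p,\mu)$, consider $\varphi^*[K\cdot r\bar K]\varphi$ with

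$$r(k_i,p_j)=\frac{a_i}{b_j},\qquad b_j=\frac{R^+(t_j)}{R^-(t_j)},\qquad a_j=b_j(1+iX_jy_j).$$

By lemma 4, the only possible singularities are simple poles at $y_j=0$. These come from lists in which $(k_j,p_j)$ is last in $K$ or first in $\bar K$. By (2.2) the two residues cancel, because $a_j=b_j$ there.

The function is thus holomorphic. Its value at $(k,\lambda)=(p,\mu)$ is a polynomial $\mathcal N(X)$, which depends continuously on the chosen point of $\mathcal Z$. By lemma 3, the left hand side of (5.1) is $\mathcal N$ at $X_j=-i\ell'(k_j)/\ell(k_j)$, which is the stated value. It suffices to identify $\mathcal N$ at generic regular points, for $X$ in an open set.

**Step 2.** Move the ket inside $\mathcal Z$ along $k=p+\varepsilon q$ and $\xi=\xi'e^{i\varepsilon}$, with $\zeta_\uparrow=1$. Then $S$ is the function of step 1 with $a_j=Q^+(s_j)/Q^-(s_j)$. As $\varepsilon\to0$,

$$X_j\to\frac{\gamma_j+l_j(q)}{q_j}$$

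for certain linear forms $l_j$. Since $\gamma_j\ne0$, the map $q\mapsto(1/X_j)_j$ has invertible differential at $q=0$. These limits therefore fill an open set, and we may assume that all $D_j\ne0$.

**Step 3.** We take the limit in (4.3). Since $e=-i\mathcal K_1$ and $t_j-s_j\sim-2k_jy_j$, we have

$$\frac{P(t_j)}{Q^-(t_j)R^+(t_j)}\sim-iy_jD_j,\qquad C_N\sim\prod_j\frac i{y_j}.$$

It follows that

$$C_N\Phi\to(2\eta)^M\prod_jD_j\prod_{\alpha<\beta}\Big(1-\frac{4\eta^2}{(\lambda_\alpha-\lambda_\beta)^2}\Big).$$

The residue at $t_j$ in $\Omega_\alpha[\chi_\beta]$ tends to $2ik_j\mathcal B_{j\alpha}\mathcal B_{j\beta}/D_j$. The other two residues give the bracket of (4.7), times a factor which tends to one. In this form they are regular at $\lambda_\alpha=\mu_\beta$, and their limit is

$$-\delta_{\alpha\beta}G'(\lambda_\alpha)-i\mathcal K_2(\lambda_\alpha-\lambda_\beta)=-i\,\mathcal C_{\alpha\beta}.$$

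Hence

$$\Omega\to-i\big(\mathcal C-\mathcal B^{\mathsf T}\operatorname{diag}(2k_j/D_j)\,\mathcal B\big).$$

Schur's formula for a block determinant gives (5.1). $\square$

## 6 Form factors of the impurity operators

In theorems 4 and 5 both eigenvectors belong to the same Hamiltonian, so $P,\Phi,\Omega$ are taken at $\zeta=1$. We put $\Theta=\theta(k)/\theta(p)$, with products over all momenta.

### 6.1 Calculation of $\langle p,\mu|n_\sigma|k,\lambda\rangle$

Let $\mathbf v_\downarrow$ be the column of ones, and let $\mathbf v_\uparrow=-\Omega[Q^+R^-]$. Define

$$\mathcal M_\sigma=C_N(k,p)\,\Phi\,\frac{R'(\mu_M)}{Q(\mu_M)}\det\big(\Omega[\chi_1],\dots,\Omega[\chi_{M-1}],\mathbf v_\sigma\big).$$

**Theorem 4.** For separated solutions of the Bethe equations with the same $N$ and $M$,

$$\langle p,\mu|n_\sigma|k,\lambda\rangle=(\Theta-1)\,\mathcal M_\sigma.$$

*Proof.* **Step 1.** We first work on $\mathcal Z\times\mathcal Z$, with the twist ratio of the spin opposite to $\sigma$ equal to one. The partial fraction expansion of $Q/R$ gives

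$$\sum_\beta\frac{Q(\mu_\beta)}{R'(\mu_\beta)}\chi_\beta=Q^+R^--Q^-R^+=-P+(1-\zeta_\uparrow)Q^+R^-.$$

Moreover $\Omega_\alpha[P]=1-\zeta_\downarrow$, because it is the sum of all finite residues of $\mathsf s\,\omega_\alpha/\mathsf t$. A column operation in (4.3) therefore yields $S=(\zeta_\sigma-1)\mathcal M_\sigma$.

Let $I_\sigma$ be $I$ multiplied by the projector on spin $\sigma$, and put $J_\sigma=\varphi^*[I_\sigma\cdot K\cdot r\bar K]\varphi$. Equations (2.3) and (3.2) give

$$(E-E')S=i(1-\zeta_\sigma)J_\sigma,\qquad\text{and so}\qquad J_\sigma=i(E-E')\mathcal M_\sigma.\tag{6.1}$$

The second equation extends to $\zeta_\sigma=1$ by lemmas 2 and 4.

**Step 2.** For eigenvectors, lemmas 1 and 3 identify $J_\sigma$ with the matrix element of $c^\dagger_\sigma c_\sigma$ at $0^-$, and hence at $L$. By the equation of motion, the matrix element at $x\in(0,L)$ is $J_\sigma e^{i(E-E')(x-L)}$.

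The total number of electrons of spin $\sigma$ has matrix element zero, because $S=0$. Consequently

$$\langle p,\mu|n_\sigma|k,\lambda\rangle=-J_\sigma\int_0^Le^{i(E-E')(x-L)}dx=\big(e^{-i(E-E')L}-1\big)\mathcal M_\sigma.$$

The Bethe equations give $\prod_j\ell(k_j)=\kappa_\uparrow^{N-M}\kappa_\downarrow^M$, and the same for the bra. The exponential is therefore $\Theta$. $\square$

### 6.2 Calculation of $\langle p,\mu|d_\sigma|k,\lambda\rangle$

Now the bra has $N-1$ momenta. It has $M$ spin rapidities if $\sigma=\uparrow$, and $M-1$ if $\sigma=\downarrow$. The definitions of subsection 4.2 apply without change. The Cauchy determinant is replaced by

$$C'(k,p)=\det\Big(1,\ \frac i{k_j-p_1},\ \dots,\ \frac i{k_j-p_{N-1}}\Big)_{1\le j\le N}.$$

**Theorem 5.** For separated solutions of the Bethe equations,

$$\langle p,\mu|d_\sigma|k,\lambda\rangle=\frac{1-\Theta}{iV}\,F_\sigma,$$

where

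$$F_\uparrow=(-)^MC'\,\Phi\det\big(\Omega[\chi_1],\dots,\Omega[\chi_M]\big),\tag{6.2}$$

$$F_\downarrow=-C'\,\Phi\det\big(\Omega[\chi_1],\dots,\Omega[\chi_{M-1}],\mathbf v_\downarrow\big).\tag{6.3}$$

*Proof.* **Step 1.** We have $iVd_\sigma=c_\sigma(0^-)-c_\sigma(0^+)$. By the equation of motion and the boundary condition, the matrix element of $c_\sigma(0^+)$ is $\kappa_\sigma e^{-i(E-E')L}=\Theta$ times that of $c_\sigma(0^-)$. By lemmas 1 and 3, the latter is

$$F_\sigma=\sum_j(-)^{j-1}\varphi^*(t)\,[K\cdot r\bar K](k\setminus k_j,p)\,\varphi_{\sigma\bullet}(s_j,s\setminus s_j).$$

With $r$ as in (3.1), this defines $F_\sigma$ for all pairs of solutions of (1.6). We set the twist ratio of the opposite spin equal to one. By continuity it suffices to prove (6.2) and (6.3) at generic regular points, where $\zeta_\sigma\ne1$ and $\xi'\ne1$.

Add to the bra a first momentum $p_0\to\infty$, with $t_0=p_0^2$. Then $ip_0C_N\to C'$. In $J_\sigma$ for the enlarged bra, only the terms with $p_0$ in the factor $I_\sigma$ survive, since the others are $O(1/p_0)$.

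**Step 2.** Let $\sigma=\uparrow$. By the implicit function theorem, $\mu$ continues to a solution of the enlarged equations (1.6). By (1.3), $\varphi^*_{\uparrow\bullet}(t_0,t)\to\varphi^*(t)$, so $J_\uparrow\to F_\uparrow$. Equation (6.1) then gives

$$F_\uparrow=\lim\frac{ip_0S}{1-\zeta_\uparrow}.$$

The new factor in $\Phi$ is $P(t_0)/R^+(t_0)\sim(1-\zeta_\uparrow)t_0^M$. In each entry of $\Omega$, the old residues are multiplied by $-t_0^{-1}(1+o(1))$, and the residue at $t_0$ is $O(t_0^{-3})$. Theorem 2 now yields (6.2).

**Step 3.** Let $\sigma=\downarrow$. We also add a spin rapidity $\mu_M=t_0+\delta$. In the limit its equation becomes $(\delta-\eta)/(\delta+\eta)=\xi'$ and decouples from the others, so the implicit function theorem applies again.

Put $\varrho=-2\eta/(\delta-\eta)$. By (1.3), $\varphi^*_{\downarrow\bullet}(t_0,t)\to\varrho\,\varphi^*(t)$, so $J_\downarrow\to\varrho F_\downarrow$. By (6.1), $J_\downarrow\sim-ip_0\mathcal M_\downarrow$. In $\mathcal M_\downarrow$ we have

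$$\frac{P(t_0)}{R^+(t_0)}\sim\varrho\,t_0^M,\qquad\bar\Delta(\mu)\sim t_0^{M-1}\,\bar\Delta(\mu_1,\dots,\mu_{M-1}),\qquad\frac{R'(\mu_M)}{Q(\mu_M)}\sim t_0^{-1}.$$

The other factors $P(t_j)/R^+(t_j)$ tend to those of the original bra. So do the columns $\Omega[\chi_\beta]$ with $\beta<M$, whose residues at $t_0$ are $O(t_0^{-3})$. This gives (6.3). $\square$

## 7 Conclusion

The scalar product of the Anderson model distinguishes a momentum from its negative only through a free fermionic Cauchy determinant, provided that the twists agree for one spin. From this fact we obtained single determinants for the norms and for the form factors of $n_\sigma$ and $d_\sigma$. Together they give the weight of each separated Bethe eigenvector in the impurity spectral function, and in the charge and longitudinal spin susceptibilities. Once the roots are known, a weight costs $O(N^3)$ arithmetic operations.

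All of these results concern a finite ring, and the form factors are proved for separated solutions. We have not proved that the Bethe eigenvectors are complete, nor taken the thermodynamic limit. We list two problems which remain.

**1.** *What is the scalar product when both twists change?* The remark after theorem 1 shows that it is no longer $C_N$ times a function of the rapidities. The degree count shows that each step of the recursion introduces at most one new constant.

**2.** *Can the form factors be summed in the thermodynamic limit?* This would give the Kondo resonance directly from the Bethe Ansatz. For $U>0$ it requires the limit of (6.2) and (6.3) on bound pairs of complex momenta.

## Bibliography

[1] P W Anderson, *Localized magnetic states in metals*, Phys. Rev. **124** (1961), 41.

[2] P B Wiegmann, *Towards an exact solution of the Anderson model*, Phys. Lett. A **80** (1980), 163.

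[3] N Kawakami, A Okiji, *Exact expression of the ground-state energy for the symmetric Anderson model*, Phys. Lett. A **86** (1981), 483.

[4] A M Tsvelick, P B Wiegmann, *Exact results in the theory of magnetic alloys*, Adv. Phys. **32** (1983), 453.

[5] R Bulla, T A Costi, T Pruschke, *Numerical renormalization group method for quantum impurity systems*, Rev. Mod. Phys. **80** (2008), 395.

[6] F Lesage, H Saleur, S Skorik, *Form factors approach to current correlations in one-dimensional systems with impurities*, Nucl. Phys. B **474** (1996), 602.

[7] N A Slavnov, *Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz*, Theor. Math. Phys. **79** (1989), 502.

[8] N Kitanine, J M Maillet, V Terras, *Form factors of the XXZ Heisenberg spin-1/2 finite chain*, arXiv:math-ph/9807020.

[9] M Wheeler, *Free fermions in classical and quantum integrable models*, PhD thesis, University of Melbourne (2010).

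[10] V E Korepin, *Calculation of norms of Bethe wave functions*, Commun. Math. Phys. **86** (1982), 391.

[11] A G Izergin, *Partition function of the six-vertex model in a finite volume*, Sov. Phys. Dokl. **32** (1987), 878.

[12] A Hutsalyuk, A Liashyk, S Z Pakuliak, E Ragoucy, N A Slavnov, *Scalar products of Bethe vectors in models with gl(2|1) symmetry 2. Determinant representation*, arXiv:1606.03573.

[13] F Göhmann, *Algebraic Bethe ansatz for the gl(1|2) generalized model and Lieb-Wu equations*, arXiv:cond-mat/0108486.

[14] F A Smirnov, *Form factors in completely integrable models of quantum field theory*, World Scientific (1992).

[15] B Pozsgay, W-V van Gerven Oei, M Kormos, *On form factors in nested Bethe Ansatz systems*, arXiv:1204.4037.

[16] A G Izergin, V E Korepin, *The quantum inverse scattering method approach to correlation functions*, Commun. Math. Phys. **94** (1984), 67.

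[17] J M Maillet, J Sanchez de Santos, *Drinfel'd twists and algebraic Bethe Ansatz*, arXiv:q-alg/9612012.

[18] F H L Essler, H Frahm, F Göhmann, A Klümper, V E Korepin, *The one-dimensional Hubbard model*, Cambridge University Press (2005).
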